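\documentclass[11pt]{amsart}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of dynamical rigidity]{A short proof of dynamical rigidity for weighted composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishikawa proved that, under nondegeneracy conditions on the function space and the weight, boundedness of a weighted composition operator confines the multipliers of its symbol at a periodic point to the closed unit disc, and compactness confines them to the open disc. We derive both statements from one inequality, obtained by following a single Taylor coefficient. The proof needs no induced operators on jet spaces, no quotient norms, and no separate argument for compactness. With a small change it also covers weights that vanish at the periodic point, which had required a second proof in one variable. Affine rigidity on spaces of entire functions follows.
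\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

This note concerns the restrictions that boundedness and compactness of
\[
uC_f:h\mapsto u\cdot(h\circ f)
\]
place on the periodic points of a holomorphic map $f$. Our purpose is to give a simpler proof of the main theorem of Ishikawa \cite{Ish26}. The idea is to choose, for infinitely many $n$, a function in the unit ball that vanishes to order $n$ at the periodic point and has an almost maximal $n$-th derivative along an eigenvector. The chain rule then bounds the distances between the images of these functions from below, and the theorem can be read off from this bound.

Throughout, $X$ is a complex manifold of dimension $d$, the map $f:X\to X$ is holomorphic, and $u\in\mathcal O(X)$. We give $\mathcal O(X)$ the topology of locally uniform convergence. The letter $V$ denotes a linear subspace of $\mathcal O(X)$ with a quasi-norm $\|\cdot\|$ for which the inclusion $V\hookrightarrow\mathcal O(X)$ is continuous. Thus the triangle inequality takes the form $\|h+h'\|\le K(\|h\|+\|h'\|)$ with a fixed $K\ge1$. Every quasi-Banach space considered in \cite{Ish26} is of this kind. A bounded operator is understood to be defined on all of $V$, and it is compact if the image of the unit ball is relatively compact.

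Let $p$ be a periodic point of $f$ with period $r\ge1$. Write $\mathfrak m$ for the ideal of holomorphic germs vanishing at $p$, and put
\[
V_n:=\{h\in V:\text{the germ of $h$ at $p$ lies in }\mathfrak m^n\},
\qquad
u_r:=\prod_{j=0}^{r-1}u\circ f^j .
\]
The following is \cite[Assumption~1.1]{Ish26} for the tuple $(V,f^r,u_r,p)$, written in terms of representatives.

\begin{assumption}\label{ass:image}
There is an infinite set $N$ of positive integers such that, for each $n\in N$ and each $\varphi\in\mathfrak m^n$, some $h\in V_n$ satisfies
\[
h-u_r\cdot(\varphi\circ f^r)\in\mathfrak m^{n+1}.
\]
\end{assumption}

The theorem to be proved is \cite[Theorem~1.3]{Ish26}.

\begin{theorem}[multipliers at periodic points]\label{thm:main}
Suppose that $u_r(p)\ne0$ and that Assumption~\ref{ass:image} holds. Let $\alpha$ be an eigenvalue of ${\rm d}(f^r)_p$ on $T_p^{1,0}X$. If $uC_f$ is bounded on $V$, then $|\alpha|\le1$. If $uC_f$ is compact on $V$, then $|\alpha|<1$.
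\end{theorem}

The proof in \cite{Ish26} finds eigenvalues of the operator induced on $\mathfrak m^n/\mathfrak m^{n+1}$, transfers them to $V_n/V_{n+1}$, and estimates them in the quotient quasi-norm. For compactness it proves in addition, using the identity theorem, that the norm of $(uC_f)^r$ on $V_n$ tends to zero. The earlier proof for bounded unweighted operators \cite{Ish23} works with the dual graded spaces. We keep from these papers the filtration $(V_n)$ and the role of the numbers $u_r(p)\alpha^n$. The steps just listed are replaced by the scalar identity \eqref{eq:chain} and the inequality \eqref{eq:separation} that follows from it. In particular, we use neither connectedness of $X$ nor completeness of $V$.

The ingredients have classical sources. The triangular action of composition operators on Taylor coefficients at a fixed point is standard in their spectral theory; see \cite{CS75}, \cite[Chapter~7]{CM95}, and, for weighted operators, \cite{Gun07}. Producing separated images from a chain of invariant subspaces is the device of F.~Riesz \cite{Rie18} for compact operators. The extremal problem \eqref{eq:cn} is of the type that defines higher-order Bergman kernels; see, for example, \cite{BZ20}.

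\medskip
The same inequality applies when the weight vanishes at $p$. Call a nonzero germ \emph{regular in the direction} $\xi\in T_p^{1,0}X$ if the first nonzero homogeneous term of its Taylor series does not vanish at $\xi$. The degree of that term is the \emph{order} of the germ.

\begin{theorem}[vanishing weights]\label{thm:vanishing}
Let $\xi$ be an eigenvector of ${\rm d}(f^r)_p$ with eigenvalue $\alpha$. Suppose that $u_r$ is regular in the direction $\xi$, and that $V$ contains functions of arbitrarily large order at $p$ that are regular in this direction. If $uC_f$ is bounded (resp.\ compact) on $V$, then $|\alpha|\le1$ (resp.\ $|\alpha|<1$).
\end{theorem}

In one variable every nonzero germ is regular, and we obtain the following.

\begin{corollary}\label{cor:one}
Let $X$ be a connected Riemann surface, let $\dim V=\infty$, and let $u\not\equiv0$. If $uC_f$ is bounded (resp.\ compact) on $V$, then $|(f^r)'(p)|\le1$ (resp.\ $<1$) at every point $p$ of period $r$. If $X=\mathbb C$, then $f(z)=az+b$ with $|a|\le1$, and in the compact case either $|a|<1$ or $f$ is a nontrivial translation.
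\end{corollary}

The assertions on bounded operators are \cite[Theorem~1.7 and Corollary~1.8]{Ish26}. There, a vanishing weight is treated by a separate argument that combines iteration with Cauchy's estimate, and \cite[Remark~3.2]{Ish26} suggests extending that argument to higher dimensions. Theorem~\ref{thm:vanishing} is a result in that direction. Compact operators with $u_r(p)=0$ are not covered by the results of \cite{Ish26}.

\medskip
Finally, we shorten the passage from Theorem~\ref{thm:main} to its several-variable application, \cite[Theorem~1.4]{Ish26}.

\begin{theorem}[affine symbols]\label{thm:affine}
Let $X=\mathbb C^d$, and suppose the following:
\begin{enumerate}[label={\rm (\arabic*)}]
\item at each $p\in\mathbb C^d$, the map $V_n\to\mathfrak m^n/\mathfrak m^{n+1}$ is onto for infinitely many $n$;
\item for each $A=aU$ with $0<a<1$ and $U\in{\rm SU}(d)$, the operator $vC_A$ is bounded on $V$ for some zero-free $v\in\mathcal O(\mathbb C^d)$.
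\end{enumerate}
If $u$ is zero-free and $uC_f$ is bounded on $V$, then $f$ is affine.
\end{theorem}

Section~\ref{sec:local} contains the entire proof of Theorem~\ref{thm:main} and depends on nothing that follows it. Section~\ref{sec:vanishing} proves Theorem~\ref{thm:vanishing} and Corollary~\ref{cor:one}, and Section~\ref{sec:affine} proves Theorem~\ref{thm:affine}.

\section{Multipliers at periodic points}\label{sec:local}

Put $g:=f^r$, $w:=u_r$, and $S:=(uC_f)^r$, so that $Sh=w\cdot(h\circ g)$. The operator $S$ is bounded (resp.\ compact) whenever $uC_f$ is, and $SV_n\subset V_n$ because $g(p)=p$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\alpha\ne0$. Take coordinates $z$ centered at $p$ in which $e=(1,0,\dots,0)$ is an eigenvector for $\alpha$, so that $g(te)=\alpha te+O(t^2)$. Let $\ell_n(h)$ be the coefficient of $z_1^n$ in the Taylor series of $h$; note that $\ell_n$ vanishes on $\mathfrak m^{n+1}$. A germ $h\in\mathfrak m^n$ has the form $P+O(|z|^{n+1})$, where $P$ is homogeneous of degree $n$ and $P(e)=\ell_n(h)$. Hence $h(g(te))=\alpha^n\ell_n(h)\,t^n+O(t^{n+1})$, and
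\begin{equation}\label{eq:chain}
\ell_n\bigl(w\cdot(h\circ g)\bigr)=w(p)\,\alpha^n\,\ell_n(h)
\qquad(h\in\mathfrak m^n).
\end{equation}

The number
\begin{equation}\label{eq:cn}
c_n:=\sup\{|\ell_n(h)|:h\in V_n,\ \|h\|\le1\}
\end{equation}
is finite, by Cauchy's estimate and the continuity of the inclusion. It is positive for $n\in N$: by \eqref{eq:chain}, Assumption~\ref{ass:image} with $\varphi=z_1^n$ gives $h\in V_n$ with $\ell_n(h)=w(p)\alpha^n\ne0$.

For $n\in N$, choose $h_n\in V_n$ with $\|h_n\|\le1$ and $|\ell_n(h_n)|\ge c_n/2$. If $n<k$ are in $N$, then $h_n-h_k\in V_n$ and $\ell_n(h_k)=0$. So \eqref{eq:chain} gives
\[
c_n\|Sh_n-Sh_k\|\ge\bigl|\ell_n\bigl(S(h_n-h_k)\bigr)\bigr|=|w(p)|\,|\alpha|^n\,|\ell_n(h_n)|,
\]
and therefore
\begin{equation}\label{eq:separation}
\|Sh_n-Sh_k\|\ge\tfrac12\,|w(p)|\,|\alpha|^n .
\end{equation}
If $S$ is bounded, the left side is at most $2K\|S\|$ for all such $n$ and $k$, which forces $|\alpha|\le1$. If $S$ is compact, the left side tends to zero along a subsequence of $(h_n)_{n\in N}$ whose images converge, which forces $|\alpha|<1$.
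\end{proof}

\section{Vanishing weights and functions of one variable}\label{sec:vanishing}

A zero of the weight shifts the index in \eqref{eq:chain}. To absorb the shift, we use only those $n$ at which $c_n$ does not jump.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
We use the notation of Section~\ref{sec:local}, with $e$ a multiple of $\xi$. After a dilation of the coordinates, the chart contains the disc $\{te:|t|\le1\}$, and Cauchy's estimate on this disc gives $\sup_n c_n<\infty$. By hypothesis, $c_n>0$ for infinitely many $n$. Let $m$ be the order of $w$ at $p$, so that $\beta:=\ell_m(w)\ne0$. Then $SV_n\subset V_{n+m}$, and the computation leading to \eqref{eq:chain} gives
\[
\ell_{n+m}(Sh)=\beta\,\alpha^n\,\ell_n(h)\qquad(h\in V_n).
\]

The set $N':=\{n:c_n>0,\ c_{n+m}\le2c_n\}$ is infinite. Indeed, if $c_n>0$, the bounded sequence $c_n,c_{n+m},c_{n+2m},\dots$ cannot more than double at every step, and the first index from which it fails to do so lies in $N'$. Choose $h_n$ for $n\in N'$ as before. For $n<k$ in $N'$,
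\[
2c_n\|Sh_n-Sh_k\|\ge c_{n+m}\|Sh_n-Sh_k\|\ge\bigl|\ell_{n+m}\bigl(S(h_n-h_k)\bigr)\bigr|\ge\tfrac12\,|\beta|\,|\alpha|^n c_n .
\]
This is \eqref{eq:separation} with $\beta/2$ in place of $w(p)$, and the conclusion follows in the same way.
\end{proof}

For the corollary we need one classical fact: an entire function that is not affine has a periodic point $p$, of some period $r$, with $|(f^r)'(p)|>1$. This is due to Fatou and Julia for polynomials \cite[Theorem~14.1]{Mil06} and to Baker for transcendental functions \cite{Bak68}.

\begin{proof}[Proof of Corollary~\ref{cor:one}]
The assertions are clear if $f$ is constant. Otherwise $f$ is open, so no factor $u\circ f^j$ vanishes identically, and the germ of $u_r$ at $p$ is nonzero. Each $V_n$ has finite codimension in $V$ and thus contains a nonzero function. By the identity theorem, this function has finite order at $p$, which is at least $n$. Hence Theorem~\ref{thm:vanishing} applies and bounds $|(f^r)'(p)|$.

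If $X=\mathbb C$, the fact recalled above shows that $f(z)=az+b$. Unless $f$ is a nontrivial translation, it has a fixed point with multiplier $a$, and the bounds on $|a|$ follow.
\end{proof}

\begin{remark}
For $d\ge2$, the regularity of the weight cannot be omitted from Theorem~\ref{thm:vanishing}. Put $Q(j,k):=j^2-jk+k^2/2$, and let $V$ be the Hilbert space with orthonormal basis
\[
E_{j,k}:=2^{-Q(j,k)}z_1^jz_2^k\qquad(j,k\ge0).
\]
Since $Q$ is positive definite, $\sum|E_{j,k}|^2$ converges locally uniformly on $\mathbb C^2$. So $V$ is continuously included in $\mathcal O(\mathbb C^2)$, and it contains all polynomials. For $u(z)=z_2$ and $f(z)=(3z_1/2,\,z_2/3)$ we have
\[
uC_fE_{j,k}=\sqrt2\,(3/4)^j(2/3)^k\,E_{j,k+1}.
\]
Thus $uC_f$ is compact, although ${\rm d}f_0$ has the eigenvalue $3/2$.
\end{remark}

\section{Affine symbols in higher dimensions}\label{sec:affine}

As in \cite[Lemma~4.1]{Ish26}, we compose $f$ with a linear map to create a fixed point with an expanding eigenvalue. That lemma uses the three-circles theorem and differentiates the maximum modulus. We instead maximize one smooth function, in the spirit of Jack's lemma \cite{Jac71}. Below, $|\cdot|$ is the Euclidean norm.

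\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Condition (1) implies $\dim V=\infty$, so the case $d=1$ is contained in Corollary~\ref{cor:one}. Let $d\ge2$, and suppose that $f$ is not affine. By Cauchy's estimates, $\Phi(z):=|f(z)|^2/|z|^3$ is unbounded on $\{|z|\ge1\}$. Hence, for large $R$, the maximum of $\Phi$ on $\{1\le|z|\le R\}$ exceeds $1$ and is attained at a point $q$ with $|q|>1$. Put $p:=f(q)$ and $B:={\rm d}f_q$. Then $|p|>|q|$.

The real gradient of $\log\Phi$ at $q$ is $2B^*p/|p|^2-3q/|q|^2$. It vanishes if $|q|<R$, and it is a nonnegative multiple of the outer normal $q$ if $|q|=R$. In both cases
\[
B^*p=\eta\,a^{-2}q,\qquad\text{where }a:=|q|/|p|\in(0,1)\text{ and }\eta\ge3/2 .
\]
As $d\ge2$, there is $U\in{\rm SU}(d)$ such that $A:=aU$ sends $p$ to $q$. The map $f\circ A$ fixes $p$, its derivative there is $BA$, and
\[
(BA)^*p=\eta\,a^{-2}A^*Ap=\eta\,p .
\]
So the real number $\eta>1$ is an eigenvalue of $BA$. With $v$ as in (2), the bounded operator $(vC_A)(uC_f)$ has symbol $f\circ A$ and zero-free weight $v\cdot(u\circ A)$. Condition (1) implies Assumption~\ref{ass:image} for it at $p$, and we have a contradiction with Theorem~\ref{thm:main}.
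\end{proof}

\end{document}
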